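\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rema}[thm]{Remark}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\mathrm{id}}

\title[A short proof of the asymptotic boundary KZB equations]{A short proof of the asymptotic boundary KZB equations\\ and of their consistency}
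\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected split real semisimple Lie group with finite center. Stokman and Reshetikhin proved that its global and formal $N$-point spherical functions are joint eigenfunctions of the spin Calogero-Moser Hamiltonians and of the asymptotic boundary Knizhnik-Zamolodchikov-Bernard (KZB) operators, and that all these operators commute. We deduce these results together from one application of the Poincar\'e-Birkhoff-Witt theorem. It gives a projection along a left ideal which is multiplicative on the diagonal invariants in $U(\fg)^{\otimes(N+1)}$. A linear substitution shows that the KZB operators are the images of the Jucys-Murphy elements.
\end{abstract}

\maketitle

\section{Introduction}

The $N$-point spherical functions of Stokman and Reshetikhin \cite{SR} connect harmonic analysis on real semisimple Lie groups with quantum integrable systems and boundary conformal field theory. The main result of \cite{SR} is that they solve an explicit consistent system of differential equations. This paper gives a short proof of that result, for all weights and with consistency in its universal form.

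We first recall the functions and the operators. We then state the theorem and compare the proof with the earlier ones.

\subsection{Global and formal $N$-point spherical functions}

Let $G$ be a connected split real semisimple Lie group with finite center. Fix an Iwasawa decomposition $G=KAN_+$, written $g=k(g)a(g)n(g)$, with Cartan involution $\theta$. Let $\fg,\fk,\fh$ be the complexified Lie algebras of $G,K,A$. Let $R\supset R^+\supseteq\{\alpha_1,\ldots,\alpha_n\}$ be the roots, positive roots and simple roots, and put $Q_+=\sum_s\mathbb{Z}_{\geq0}\alpha_s$ and $\rho=\frac12\sum_{\alpha\in R^+}\alpha$. For $\mu\in\fh^*$ set $\xi_\mu(a)=a^\mu=e^{\mu(\log a)}$. On the chamber $A_+=\{a\in A\mid a^\alpha>1\ \forall\alpha\in R^+\}$ define
\[
\delta=\xi_\rho\prod_{\alpha\in R^+}(1-\xi_{-2\alpha})^{1/2}.
\]

Let $M_\lambda$ be the Verma module of highest weight $\lambda$, let $\overline{M}_\lambda$ be the product of its weight spaces, and let $\zeta_\lambda:Z(\fg)\to\mathbb{C}$ be its central character. Let $(\pi_\lambda,\cH_\lambda)$ be the representation of $G$ by left translations on the functions $u$ with $u(gan)=a^{-\lambda-\rho}u(g)$ for $a\in A$, $n\in N_+$, and $u|_K\in L^2(K)$. Its smooth vectors form a smooth Fr\'echet representation $\cH_\lambda^\infty\simeq C^\infty(K)$, which contains the $K$-finite vectors and on which $Z(\fg)$ acts by $\zeta_{\lambda-\rho}$ (see \cite[Chpt. VIII]{Kn} and \cite[\S1.6]{Wa}).

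Fix $N\geq0$ and $\lambda_0,\ldots,\lambda_N\in\fh^*$. We consider finite dimensional spaces $V_\ell,V_r,U_1,\ldots,U_N$ and maps $\Psi_i:X_i\to X_{i-1}\otimes U_i$ in two settings.

\smallskip
\noindent{\bf The global case.} Here $X_i=\cH_{\lambda_i}^\infty$, the $U_i$ are $G$-representations and $V_\ell,V_r$ are $K$-representations. The $\Psi_i$ are continuous $G$-intertwiners, for instance the equivariant differential operators used in \cite{SR}. Choose $\phi_\ell\in\Hom_K(\cH_{\lambda_0},V_\ell)$ and $\phi_r\in\Hom_K(V_r,\cH_{\lambda_N})$, and set
\[
\varphi(a)=\pi_{\lambda_N}(a)\phi_r\qquad(a\in A_+).
\]

\noindent{\bf The formal case.} Here $X_i=M_{\lambda_i-\rho}$, the $U_i$ are $\fg$-modules, $V_\ell,V_r$ are $\fk$-modules and the $\Psi_i$ are $\fg$-intertwiners. Choose $\phi_\ell\in\Hom_\fk(X_0,V_\ell)$ and $\phi_r\in\Hom_\fk(V_r,\overline{M}_{\lambda_N-\rho})$. With $\phi_r^\mu:V_r\to X_N$ the component of $\phi_r$ of weight $\mu$, set
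\[
\varphi=\sum_{\mu\in\lambda_N-\rho-Q_+}\phi_r^\mu\,\xi_\mu.
\]

\begin{defi}
In either case put $\mathbf{U}=U_1\otimes\cdots\otimes U_N$ and
\[
\mathbf{\Psi}=(\Psi_1\otimes\id)\cdots(\Psi_{N-1}\otimes\id)\Psi_N:X_N\to X_0\otimes\mathbf{U}.
\]
The normalised (global or formal) $N$-point spherical function is
\[
\mathbf{f}=\delta\,(\phi_\ell\otimes\id_{\mathbf{U}})\mathbf{\Psi}\varphi.
\]
It takes values in $V=V_\ell\otimes\mathbf{U}\otimes V_r^*\simeq\Hom(V_r,V_\ell\otimes\mathbf{U})$.
\end{defi}

\subsection{The Hamiltonians and the asymptotic boundary KZB operators}

Write $(\cdot,\cdot)$ for the Killing form and for the induced bilinear form on $\fh^*$. Let $t_\alpha\in\fh$ be dual to $\alpha$, and let $x_1,\ldots,x_n$ be an orthonormal basis of the Lie algebra of $A$. Choose root vectors with $[e_\alpha,e_{-\alpha}]=t_\alpha$ and $\theta(e_\alpha)=-e_{-\alpha}$, and put $y_\alpha=e_\alpha-e_{-\alpha}$. The $y_\alpha$ with $\alpha\in R^+$ form a basis of $\fk$. The Casimir element is $\Omega=\sum_sx_s^2+\sum_{\alpha\in R}e_\alpha e_{-\alpha}$. Set
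\[
b_\alpha=\frac{1}{\xi_\alpha-\xi_{-\alpha}},\qquad c_\alpha=\xi_\alpha b_\alpha=\frac{1}{1-\xi_{-2\alpha}},\qquad\text{so that}\quad c_\alpha+c_{-\alpha}=1.
\]
Let $\cR$ be the algebra of functions on $A_+$ generated by the $\xi_\alpha$ and $b_\alpha$ ($\alpha\in R$). It contains the coefficient ring of \cite{SR}. Let $\mathbb{D}$ be the algebra of differential operators generated by $\cR$ and the invariant operators $\partial_h$ ($h\in U(\fh)$). All operators in the theorem lie in
\[
\cA=\mathbb{D}\otimes U(\fk)\otimes U(\fg)^{\otimes N}\otimes U(\fk).
\]
We call the enveloping algebras in this product the legs, and number them $0,1,\ldots,N+1$. The algebra $\cA$ acts on $V$-valued functions and series.

The Hamiltonians are gauged radial components. For $z\in Z(\fg)$ let $\sum_jf_j\otimes h_j\otimes u_j\otimes v_j$ be the unique element of $\cR\otimes U(\fh)\otimes U(\fk)^{\otimes2}$ (see \cite[\S2]{CM}) such that
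\begin{equation}\label{KAK}
z=\sum_jf_j(a)\Ad_{a^{-1}}(u_j)\,h_j\,v_j\qquad(a\in A_+).
\end{equation}
With $\Delta^{(N)}$ the $N$-fold comultiplication and $S$ the antipode, the \emph{spin Calogero-Moser Hamiltonian} attached to $z$ is
\[
H_z^{(N)}=\delta\circ\Bigl(\sum_jf_j\partial_{h_j}\otimes\Delta^{(N)}(u_j)\otimes S(v_j)\Bigr)\circ\delta^{-1}.
\]

The \emph{asymptotic boundary KZB operators} are
\[
\cD_i=E_i-\sum_{j=1}^{i-1}r^+_{ji}-\kappa_i-\sum_{j=i+1}^Nr^-_{ij}\qquad(1\leq i\leq N).
\]
Here subscripts refer to legs, $\kappa_i$ occupies the legs $0,i,N+1$, and
\begin{gather*}
E=\sum_s\partial_{x_s}\otimes x_s,\qquad
r^+=\sum_{\alpha\in R}c_\alpha\,y_\alpha\otimes e_\alpha,\qquad
r^-=\sum_sx_s\otimes x_s+\sum_{\alpha\in R}c_\alpha(e_\alpha+e_{-\alpha})\otimes e_\alpha,\\
\kappa=r^+\otimes1+1\otimes\kappa^{\mathrm{core}}\otimes1+\sum_{\alpha\in R}b_\alpha\,(1\otimes e_\alpha\otimes y_\alpha),\qquad
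\kappa^{\mathrm{core}}=\frac12\sum_sx_s^2+\sum_{\alpha\in R}c_\alpha e_\alpha^2.
\end{gather*}

\subsection{The main theorem}

\begin{thm}[Stokman and Reshetikhin]\label{main}
Let $N\geq0$ and let $\lambda_0,\ldots,\lambda_N\in\fh^*$ be arbitrary.
\begin{enumerate}
\item[{\bf a.}] The operators $\cD_i$ $(1\leq i\leq N)$ and $H_z^{(N)}$ $(z\in Z(\fg))$ pairwise commute in $\cA$.
\item[{\bf b.}] Every normalised $N$-point spherical function, global or formal, satisfies
\[
\cD_i\mathbf{f}=\tfrac12\bigl((\lambda_i,\lambda_i)-(\lambda_{i-1},\lambda_{i-1})\bigr)\mathbf{f},\qquad
H_z^{(N)}\mathbf{f}=\zeta_{\lambda_N-\rho}(z)\mathbf{f}.
\]
\end{enumerate}
\end{thm}

This combines the theorems of \cite[\S\S5.4, 6.3, 6.4, 6.6]{SR}. Those theorems also express $\mathbf{f}$ as an Eisenstein integral in the global case, and as a convergent Harish-Chandra series in the formal case with generic $\lambda_N$. We prove these supplements as well, with convergence for all weights (Propositions \ref{Eis} and \ref{HC}). We also recover the dynamical Yang-Baxter and reflection equations of \cite[\S6.7]{SR} (Corollary \ref{YB}).

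\subsection{The method and earlier proofs}

We enlarge leg $0$ of $\cA$ from $U(\fk)$ to $U(\fg)$. The resulting algebra $\cE$ acts on $\delta\mathbf{\Psi}\varphi$, which is the $N$-point function before $\phi_\ell$ is applied. This vector satisfies some evident linear relations. They generate a left ideal $\cI$, and $\cE=\cA\oplus\cI$. Modulo $\cI$, the operators in Theorem \ref{main} are iterated coproducts of central elements, or differences of these. For such elements both commutativity and the eigenvalue equations are immediate.

We know of three earlier arguments.
\begin{enumerate}
\item In \cite{SR} the equations come from factorisations of $\Omega$, whose factors are moved through the $\Psi_i$. The formal case needs separate truncation arguments. Commutativity is then derived from a topological basis of formal eigenfunctions, built with boundary fusion operators, and from the fact that finite dimensional representations separate the elements of an enveloping algebra.
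\item Reshetikhin and Stokman \cite{RS} work with equivariant functions on $G^{N+1}$ and construct a radial component map for each coordinate. They obtain the commuting KZB operators as differences of the second-order radial components of $\Omega$. They allow non-split $G$, which we do not, but they do not treat formal functions.
\item Stokman \cite{St} proves $[\cD_i,\cD_j]=0$ by verifying the Yang-Baxter and reflection equations directly, starting from the dynamical Yang-Baxter equation for Felder's $r$-matrix.
\end{enumerate}

The closest work is \cite{RS}. The idea that $\cD_i$ is the radial part of a difference of two Casimir elements belongs to \cite{SR,RS}, and goes back to Etingof and Schiffmann \cite{ES} for trace functions. Working modulo $\cI$ simplifies its use in three ways. Multiplicativity of the radial part becomes a one-line identity, with no functions on the group and no representations involved. The quadratic terms in leg $0$ cancel \emph{before} the radial part is taken, so $\cD_i$ is found by a linear substitution, with no factorisation of $\Omega$. Finally, one argument covers global and formal functions.

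Projection along a left ideal is a standard device, familiar from the Harish-Chandra homomorphism and from quantum Hamiltonian reduction. Ilin, Kamnitzer and Rybnikov \cite{IKR} apply it to $U(\fg)^{\otimes(N+1)}$, reducing by a diagonal nilpotent subalgebra, to obtain trigonometric Gaudin Hamiltonians. Our Lemma \ref{PBW} is a variant of the infinitesimal Cartan decomposition in \cite[\S2]{CM}, and we prove it in full. No result of \cite{SR,RS,St} is used.

\subsection{Contents of the paper}

Section \ref{S2} constructs the projection. Section \ref{S3} computes it on coproducts of central elements and proves Theorem \ref{main}. Section \ref{S4} contains the supplements.

\medskip
\noindent{\bf Notations and conventions.} Sums over $\alpha$ run over $R$ unless indicated otherwise, and sums over $s$ run from $1$ to $n$. We write $(u)_j$ for $u$ placed in leg $j$, and $v'=(v)_{N+1}$. For $u\in U(\fg)$ and $0\leq i\leq N$ we write $u^{[i]}$ for $\Delta^{(i)}(u)$ placed in the legs $0,\ldots,i$, and $\widehat{u}=u^{[N]}$. Thus $\widehat{x}=(x)_0+\cdots+(x)_N$ for $x\in\fg$. A formal series is a finite sum of expressions $\sum_{\gamma\in Q_+}F_\gamma\xi_{\nu-\gamma}$ with $\nu\in\fh^*$. The function $\delta$ and the elements of $\cR$ act on formal series through their expansions in $\xi_{-\alpha_1},\ldots,\xi_{-\alpha_n}$.

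\section{Radial components as a projection}\label{S2}

\subsection{The left ideal}

The gradient of $\log\delta$ is
\begin{equation}\label{d}
d=\sum_sd_sx_s=\sum_{\alpha\in R^+}\bigl(c_\alpha-\tfrac12\bigr)t_\alpha\in\cR\otimes\fh,\qquad d_s=\partial_{x_s}(\log\delta).
\end{equation}
For $h\in U(\fh)$ put $\nabla_h=\delta\circ\partial_h\circ\delta^{-1}\in\mathbb{D}$, so that $\nabla_{x_s}=\partial_{x_s}-d_s$. Consider the algebra
\[
\cE=\mathbb{D}\otimes U(\fg)\otimes U(\fg)^{\otimes N}\otimes U(\fk)\supset\cA.
\]
For $v\in U(\fk)$ let $\widetilde{v}\in\cE$ be the function $a\mapsto\widehat{\Ad_a(v)}$. The map $v\mapsto\widetilde{v}$ is an algebra homomorphism, and $\widetilde{y}_\alpha=\xi_\alpha\widehat{e}_\alpha-\xi_{-\alpha}\widehat{e}_{-\alpha}$.

Let $\fs=\fh\oplus\fk$ be the external direct sum of Lie algebras, and define
\[
\iota(h)=\widehat{h}-\nabla_h\quad(h\in\fh),\qquad\qquad\iota(y)=\widetilde{y}+y'\quad(y\in\fk).
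\]
This is a Lie algebra homomorphism on each summand. The two images commute, because
\[
[\widehat{h},\xi_\alpha\widehat{e}_\alpha]=\alpha(h)\xi_\alpha\widehat{e}_\alpha=[\nabla_h,\xi_\alpha\widehat{e}_\alpha].
\]
So $\iota$ extends to an algebra homomorphism $U(\fs)\to\cE$.

\begin{defi}
Let $\cI=\cE\,\iota(\fs)$ be the left ideal generated by $\iota(\fs)$. We write $\equiv$ for congruence modulo $\cI$.
\end{defi}

\begin{lem}\label{PBW}
We have $\cE=\cA\oplus\cI$.
\end{lem}

\begin{proof}
It suffices to show that
\[
m:\cA\otimes U(\fs)\to\cE,\qquad P\otimes u\mapsto P\iota(u)
\]
is bijective. Indeed, $m$ is right $U(\fs)$-linear, so it then carries $(\cA\otimes1)\oplus(\cA\otimes U(\fs)\fs)$ to $\cA\oplus\cI$.

Split off leg $0$ by writing $\cE=\cB\otimes U(\fg)$ and $\cA=\cB\otimes U(\fk)$. Put all of $\cB$, including $\mathbb{D}$, in degree zero, and give leg $0$ and $U(\fs)$ their usual filtrations. Then $m$ is filtered, and $\iota(h)$ and $\iota(y_\alpha)$ have symbols $h$ and $\xi_\alpha e_\alpha-\xi_{-\alpha}e_{-\alpha}$. By the Poincar\'e-Birkhoff-Witt theorem, $\operatorname{gr}m$ is obtained by applying $\cB\otimes_\cR-$ to the $\cR$-algebra homomorphism
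\[
\cR\otimes\Sym(\fk\oplus\fh\oplus\fk)\to\cR\otimes\Sym(\fg)
\]
that sends the standard bases of the three summands to
\[
e_\alpha-e_{-\alpha},\qquad x_s,\qquad\xi_\alpha e_\alpha-\xi_{-\alpha}e_{-\alpha}\qquad(\alpha\in R^+,\ 1\leq s\leq n).
\]
These elements form an $\cR$-basis of $\cR\otimes\fg$, since for each $\alpha\in R^+$ the $2\times2$ transition matrix has determinant $\xi_\alpha-\xi_{-\alpha}$, a unit of $\cR$. Hence $\operatorname{gr}m$ is bijective, and so is $m$.
\end{proof}

\subsection{Multiplicativity on diagonal invariants}

Let $p:\cE\to\cA$ be the projection along $\cI$. Let $\cC\subset\cE$ be the algebra of those elements of $U(\fg)^{\otimes(N+1)}$, in the legs $0,\ldots,N$, that commute with $\widehat{x}$ for all $x\in\fg$.

\begin{prop}\label{mult}
The map $p:\cC\to\cA$ is an algebra homomorphism.
\end{prop}

\begin{proof}
Let $P,Q\in\cC$. Then $Q$ commutes with $\iota(\fs)$, so $\cI Q\subseteq\cI$. Therefore $PQ\equiv p(P)Q\equiv p(P)p(Q)$.
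\end{proof}

\section{The asymptotic boundary KZB equations}\label{S3}

\subsection{The operators as projections}

Since $\widetilde{y}_\alpha=\xi_\alpha\widehat{y}_\alpha+(\xi_\alpha-\xi_{-\alpha})\widehat{e}_{-\alpha}$, the relations $\iota(x_s)\equiv0$ and $\iota(y_\alpha)\equiv0$ can be written as
\begin{equation}\label{rules}
\widehat{x}_s\equiv\partial_{x_s}-d_s,\qquad\qquad
\widehat{e}_{-\alpha}\equiv L_\alpha:=-c_\alpha\widehat{y}_\alpha-b_\alpha y_\alpha'\qquad(\alpha\in R).
\end{equation}
The right hand sides lie in $\cA$. Congruences may be multiplied on the left by any element of $\cE$.

\begin{prop}\label{images}
For $z\in Z(\fg)$ and $1\leq i\leq N$ we have
\begin{enumerate}
\item[{\bf a.}] $H_z^{(N)}=p(z^{[N]})$,
\item[{\bf b.}] $\cD_i=p(J_i)$, where $J_i=\frac12(\Omega^{[i]}-\Omega^{[i-1]})$ is the $i$th Jucys-Murphy element.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf a.} We have $\widetilde{v}\equiv S(v)'$ for all $v\in U(\fk)$. Indeed, if this holds for $v$, and $y\in\fk$, then
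\[
\widetilde{v}\,\widetilde{y}\equiv-\widetilde{v}\,y'=-y'\,\widetilde{v}\equiv-y'S(v)'=S(vy)'.
\]
The same induction gives $\widehat{h}\equiv\nabla_h$ for all $h\in U(\fh)$. Apply $\Ad_a$, which fixes $z$, and then $\Delta^{(N)}$ to \eqref{KAK}. As $\widehat{h}_j$ commutes with leg $N+1$, we get
\[
z^{[N]}=\sum_jf_j\,\widehat{u}_j\,\widehat{h}_j\,\widetilde{v}_j
\equiv\sum_jf_j\,\widehat{u}_j\,S(v_j)'\,\widehat{h}_j
\equiv\sum_jf_j\,\widehat{u}_j\,S(v_j)'\,\nabla_{h_j}=H_z^{(N)}.
\]

{\bf b.} Put $\omega=\sum_sx_s\otimes x_s+\sum_\alpha e_\alpha\otimes e_{-\alpha}$. From $\Delta(\Omega)=\Omega\otimes1+1\otimes\Omega+2\omega$ we get
\[
J_i=\tfrac12(\Omega)_i+\sum_{j=0}^{i-1}\omega_{ij}
=\sum_s(x_s)_i\,\widehat{x}_s+\sum_\alpha(e_\alpha)_i\,\widehat{e}_{-\alpha}-\tfrac12(\Omega)_i-\sum_{j=i+1}^N\omega_{ij}.
\]
Substitute \eqref{rules} and split $\widehat{y}_\alpha$ into its legs $j<i$, $j=i$ and $j>i$:
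\[
J_i\equiv E_i-\sum_{j=0}^{i-1}r^+_{ji}-\Bigl(d+\tfrac12\Omega+\sum_\alpha c_\alpha e_\alpha y_\alpha\Bigr)_i
-\sum_{j=i+1}^N(\omega_{ij}+r^+_{ji})-\sum_\alpha b_\alpha(e_\alpha)_i\,y'_\alpha.
\]
By $c_\alpha+c_{-\alpha}=1$ and \eqref{d},
\begin{align*}
d+\tfrac12\Omega+\sum_\alpha c_\alpha e_\alpha y_\alpha
&=\kappa^{\mathrm{core}}+d-\sum_{\alpha\in R^+}\bigl(c_\alpha-\tfrac12\bigr)[e_\alpha,e_{-\alpha}]=\kappa^{\mathrm{core}},\\
\omega+r^+_{21}&=\sum_sx_s\otimes x_s+\sum_\alpha\bigl(c_\alpha\,e_\alpha\otimes e_\alpha+c_{-\alpha}\,e_\alpha\otimes e_{-\alpha}\bigr)=r^-.
\end{align*}
Since $\kappa_i=r^+_{0i}+(\kappa^{\mathrm{core}})_i+\sum_\alpha b_\alpha(e_\alpha)_iy'_\alpha$, this shows that $J_i\equiv\cD_i$.
\end{proof}

\subsection{Commutativity}

\begin{proof}[Proof of Theorem \ref{main}\,{\bf a}]
Let $z\in Z(\fg)$ and $0\leq i\leq j\leq N$. For $x\in\fg$ the element $z^{[i]}$ commutes with $x^{[j]}=x^{[i]}+(x)_{i+1}+\cdots+(x)_j$. Hence it commutes with $u^{[j]}$ for all $u\in U(\fg)$. So the elements $z^{[i]}$ ($z\in Z(\fg)$, $0\leq i\leq N$) lie in $\cC$ and pairwise commute. Now apply Propositions \ref{mult} and \ref{images}.
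\end{proof}

\subsection{The eigenvalue equations}

\begin{proof}[Proof of Theorem \ref{main}\,{\bf b}]
For $h\in\fh$ and $\alpha\in R$ we have
\begin{equation}\label{boundary}
h\varphi=\partial_h\varphi,\qquad\qquad(\xi_\alpha e_\alpha-\xi_{-\alpha}e_{-\alpha})\varphi=\varphi\circ y_\alpha.
\end{equation}
The first identity is clear in both cases. In the global case the second one reads $\Ad_a(y_\alpha)\pi_{\lambda_N}(a)\phi_r=\pi_{\lambda_N}(a)\phi_r\circ y_\alpha$. In the formal case its coefficient of $\xi_\mu$ reads $e_\alpha\phi_r^{\mu-\alpha}-e_{-\alpha}\phi_r^{\mu+\alpha}=\phi_r^\mu\circ y_\alpha$. Both are restatements of $y_\alpha\phi_r=\phi_r\circ y_\alpha$.

The algebra $\cE$ acts on smooth functions on $A_+$, respectively on formal series, with values in $X_0\otimes\mathbf{U}\otimes V_r^*\simeq\Hom(V_r,X_0\otimes\mathbf{U})$. Here $y'$ ($y\in\fk$) acts by $T\mapsto-T\circ y$. Put $\Theta=\delta\mathbf{\Psi}\varphi$. Since $\widehat{x}\mathbf{\Psi}=\mathbf{\Psi}x$ for $x\in\fg$, the identities \eqref{boundary} give $\iota(\fs)\Theta=0$. Hence $\cI\Theta=0$.

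Let $z\in Z(\fg)$. The composition of $\Psi_1,\ldots,\Psi_i$ is a $\fg$-intertwiner $X_i\to X_0\otimes U_1\otimes\cdots\otimes U_i$, so $z^{[i]}\mathbf{\Psi}=\zeta_{\lambda_i-\rho}(z)\mathbf{\Psi}$. Therefore
\[
p(z^{[i]})\Theta=z^{[i]}\Theta=\zeta_{\lambda_i-\rho}(z)\Theta.
\]
The map $\phi_\ell\otimes\id$ commutes with the action of $\cA$ and sends $\Theta$ to $\mathbf{f}$. We conclude that
\begin{equation}\label{all}
p(z^{[i]})\mathbf{f}=\zeta_{\lambda_i-\rho}(z)\mathbf{f}\qquad(z\in Z(\fg),\ 0\leq i\leq N).
\end{equation}
The theorem follows from Proposition \ref{images} and $\zeta_{\lambda-\rho}(\Omega)=(\lambda,\lambda)-(\rho,\rho)$.
\end{proof}

\begin{rema}
The proof shows that all the operators $p(z^{[i]})$ commute and that \eqref{all} holds for global and formal functions alike. Hamiltonians indexed by $Z(\fg)^{\otimes(N+1)}$ were introduced in \cite{RS}, where the global case is treated.
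\end{rema}

\section{Eisenstein integrals, Harish-Chandra series and integrability equations}\label{S4}

Theorem \ref{main} is now proved. The statements accompanying it in \cite{SR} follow by standard arguments, which we include for completeness. In this section $\lambda=\lambda_N$.

\subsection{The integral representation}

Consider the global case, and let $\sigma$ be the representation of $K\times K$ on $V=(V_\ell\otimes\mathbf{U})\otimes V_r^*$. The map $\psi=(\phi_\ell\otimes\id_{\mathbf{U}})\mathbf{\Psi}$ is a continuous $K$-intertwiner $C^\infty(K)\to V_\ell\otimes\mathbf{U}$. By the Peter-Weyl theorem, $\psi(u)=\int_Ku(x)\,xw\,dx$ for a unique $w\in V_\ell\otimes\mathbf{U}$, where $dx$ is the normalised Haar measure. Define $\eta\in V_r^*$ by $\eta(v)=\phi_r(v)(1)$.

\begin{prop}\label{Eis}
For $g\in G$ we have
\[
\psi\,\pi_\lambda(g)\phi_r=\int_K\xi_{-\lambda-\rho}(a(g^{-1}x))\,\sigma\bigl(x,k(g^{-1}x)\bigr)(w\otimes\eta)\,dx.
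\]
In particular, $\mathbf{f}$ is $\delta$ times the restriction of this Eisenstein integral to $A_+$.
\end{prop}

\begin{proof}
Equivariance gives $\phi_r(v)(k)=\eta(k^{-1}v)$ for $k\in K$. So $\pi_\lambda(g)\phi_r(v)$ takes the value $\xi_{-\lambda-\rho}(a(g^{-1}x))\,\eta(k(g^{-1}x)^{-1}v)$ at $x\in K$. Now apply $\psi$.
\end{proof}

\subsection{Relation to Harish-Chandra series}

We need the classical formula for the quadratic Hamiltonian (cf. \cite[Chpt. 9]{W} and \cite[\S3.6]{SR}). It too follows from \eqref{rules}.

\begin{lem}\label{Schr}
We have $H_\Omega^{(N)}=\sum_s\partial_{x_s}^2-(\rho,\rho)+W$, where
\[
W=\sum_\alpha b_\alpha^2\Bigl(\tfrac12(\alpha,\alpha)+(\widehat{y}_\alpha+\xi_\alpha y'_\alpha)(\widehat{y}_\alpha+\xi_{-\alpha}y'_\alpha)\Bigr).
\]
\end{lem}

\begin{proof}
By \eqref{rules},
\[
\widehat{e}_\alpha\widehat{e}_{-\alpha}\equiv\widehat{e}_\alpha L_\alpha=L_\alpha\widehat{e}_\alpha+c_\alpha\widehat{t}_\alpha\equiv L_\alpha L_{-\alpha}+c_\alpha\nabla_{t_\alpha},
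\]
and $L_\alpha L_{-\alpha}=b_\alpha^2(\widehat{y}_\alpha+\xi_\alpha y'_\alpha)(\widehat{y}_\alpha+\xi_{-\alpha}y'_\alpha)$. Since $\sum_\alpha c_\alpha t_\alpha=2d$, it follows that
\[
H_\Omega^{(N)}-\sum_\alpha L_\alpha L_{-\alpha}=\sum_s\bigl(\nabla_{x_s}^2+2d_s\nabla_{x_s}\bigr)=\sum_s\bigl(\partial_{x_s}^2-\partial_{x_s}(d_s)-d_s^2\bigr).
\]
By Weyl's denominator formula, $\delta^2$ is an eigenfunction of $\sum_s\partial_{x_s}^2$ with eigenvalue $4(\rho,\rho)$. This says that $\sum_s\bigl(\frac12\partial_{x_s}(d_s)+d_s^2\bigr)=(\rho,\rho)$. Finally, differentiating \eqref{d} gives $\sum_s\partial_{x_s}(d_s)=-\sum_\alpha(\alpha,\alpha)b_\alpha^2$.
\end{proof}

The coordinates $\xi_{-\alpha_1},\ldots,\xi_{-\alpha_n}$ identify $A_+$ with $(0,1)^n$. In these coordinates $W$, viewed as an $\End(V)$-valued function, is holomorphic on the open unit polydisc and vanishes at the origin. Write $W=\sum_{0\neq\beta\in Q_+}W_\beta\xi_{-\beta}$. For a series $F=\sum_{\gamma\in Q_+}F_\gamma\xi_{\lambda-\gamma}$, the equation $H_\Omega^{(N)}F=\zeta_{\lambda-\rho}(\Omega)F$ is equivalent to
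\begin{equation}\label{rec}
(2\lambda-\gamma,\gamma)F_\gamma=\sum_{0\neq\beta\in Q_+}W_\beta F_{\gamma-\beta}\qquad(\gamma\in Q_+),
\end{equation}
where $F_\gamma=0$ for $\gamma\notin Q_+$. Call $\lambda$ \emph{generic} if $(2\lambda-\gamma,\gamma)\neq0$ for all $0\neq\gamma\in Q_+$. This is the condition $\lambda-\rho\in\fh^*_{\mathrm{HC}}$ of \cite{SR}. For generic $\lambda$, the recursion \eqref{rec} has a unique $\End(V)$-valued solution with leading coefficient $\id_V$. By definition, this is the normalised Harish-Chandra series $\mathbf{\Phi}_\lambda$.

\begin{prop}\label{HC}
Let $\mathbf{f}=\sum_{\gamma\in Q_+}F_\gamma\xi_{\lambda-\gamma}$ be a normalised formal $N$-point spherical function.
\begin{enumerate}
\item[{\bf a.}] If $\lambda$ is generic, then $\mathbf{f}=\mathbf{\Phi}_\lambda F_0$.
\item[{\bf b.}] For every $\lambda$, the series $\mathbf{f}$ converges on $A_+$ to an analytic solution of the equations in Theorem \ref{main}\,{\bf b}.
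\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{main}\,{\bf b} the $F_\gamma$ satisfy \eqref{rec}. This gives {\bf a}.

For {\bf b} we use the usual estimate for Harish-Chandra series (cf. \cite[Chpt. IV, \S5]{He}). Fix $a\in A_+$ and a norm on $V$. Put $C=\sum_\beta\|W_\beta\|a^{-\beta}<\infty$ and $m_\gamma=\|F_\gamma\|a^{-\gamma}$. For all but finitely many $\gamma\in Q_+$ we have $|(2\lambda-\gamma,\gamma)|>C$, and then \eqref{rec} gives $m_\gamma\leq\max_{0\neq\beta\in Q_+}m_{\gamma-\beta}$. By induction on the height of $\gamma$, the $m_\gamma$ are bounded. As $a$ is arbitrary, Abel's lemma shows that the power series $\xi_{-\lambda}\mathbf{f}$ converges on the open unit polydisc. It may therefore be differentiated and multiplied by elements of $\cR$ term by term, so the formal equations hold analytically.
\end{proof}

\subsection{Dynamical Yang-Baxter and reflection equations}

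As in \cite[\S6.7]{SR}, commutativity for $N=2$ and $N=3$ gives equations for $r^\pm$ and $\kappa$. For an element $B\in\cA$ of order zero, write $E_i(B)=\sum_s(x_s)_i\,\partial_{x_s}(B)$.

\begin{cor}\label{YB}
The classical dynamical reflection equation
\begin{equation}\label{refl}
E_1(\kappa_2+r^+_{12})-E_2(\kappa_1+r^-_{12})=[\kappa_1+r^-_{12},\kappa_2+r^+_{12}]
\end{equation}
holds, and so do the coupled classical dynamical Yang-Baxter equations
\begin{align*}
E_1(r^-_{23})-E_2(r^-_{13})&=[r^-_{12},r^-_{23}]+[r^-_{13},r^+_{12}]+[r^-_{13},r^-_{23}],\\
E_1(r^+_{23})-E_3(r^-_{12})&=[r^-_{13},r^+_{23}]+[r^-_{12},r^+_{13}]+[r^-_{12},r^+_{23}],\\
E_2(r^+_{13})-E_3(r^+_{12})&=[r^-_{23},r^+_{13}]+[r^+_{12},r^+_{23}]+[r^+_{12},r^+_{13}].
\end{align*}
\end{cor}

\begin{proof}
Write $\cD_i=E_i-B_i$. The order zero part of $[\cD_i,\cD_j]=0$ is
\begin{equation}\label{flat}
E_i(B_j)-E_j(B_i)=[B_i,B_j].
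\end{equation}
For $N=2$ this is \eqref{refl}. Let $N=3$ and $\{i,j,k\}=\{1,2,3\}$ with $i<j$. For $l\in\{i,j\}$ put $q_l=r^-_{lk}$ if $l<k$, and $q_l=r^+_{kl}$ if $l>k$. Then $B_i=\kappa_i+r^-_{ij}+q_i$ and $B_j=\kappa_j+r^+_{ij}+q_j$. Subtract from \eqref{flat} the equation \eqref{refl} placed in the legs $0,i,j,4$. We have $[\kappa_i,q_j]=0=[q_i,\kappa_j]$, because the legs involved are disjoint. What remains is
\[
E_i(q_j)-E_j(q_i)=[r^-_{ij},q_j]+[q_i,r^+_{ij}]+[q_i,q_j].
\]
The cases $k=3,2,1$ are the three stated equations.
\end{proof}

\end{document}
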